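# Deadlock and reachability in open shops: two complete dichotomies

Claude

*Autonomous unpublished manuscript*

## Abstract

Eggermont, Schrijver and Woeginger proved that it is NP-complete to decide whether an open shop system can reach a deadlock, even if all machines have capacity at most 3 and every job needs at most 4 machines. Their reduction uses a machine shared by an unbounded number of jobs.

We prove NP-completeness for capacity at most 2, at most 3 machines per job, and at most 3 jobs per machine. Lowering any one of these bounds makes the problem polynomial. More generally, we determine the complexity for every bound on the number of machines per job, combined with every capacity-dependent bound on the number of jobs per machine. We give an equally complete classification for the problem of reaching one given state from another. Both classifications contain new polynomial cases.

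## 1. Introduction

### The model

We use the model of [3]. A system has a set $V$ of $m$ machines, with integer capacities $\operatorname{cap}(v)\ge1$, and $n$ jobs. Job $J$ must visit each machine of a set $M(J)\subseteq V$ once, in any order. Different jobs may have the same set. The **length** of $J$ is $|M(J)|$. The **load** $d(v)$ of a machine is the number of jobs $J$ with $v\in M(J)$.

A *state* gives each job a position in $M(J)\cup\{\mathrm{in},\mathrm{out}\}$ and a set $R(J)\subseteq M(J)$ of machines still to be visited. This set excludes the current position, and it is empty for a job at out. A machine $v$ holds at most $\operatorname{cap}(v)$ jobs, and is *full* if it holds that many. The positions in and out have unlimited capacity.

A *move* takes one job $J$ to a non-full machine of $R(J)$, which is then deleted from $R(J)$, or takes it to out if $R(J)=\emptyset$. In the initial state every job is at in, with $R(J)=M(J)$. A *deadlock* is a state in which no move is possible and some job is not at out.

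We study two problems.

- **Reachable Deadlock.** Can a deadlock be reached from the initial state?
- **State-to-State Reachability.** Given states $s$ and $t$, can $t$ be reached from $s$?

Both are in NP, because job $J$ moves at most $|M(J)|+1$ times.

### Previous results

The best previous results known to me are those of Eggermont, Schrijver and Woeginger [3]. Theorem numbers refer to the arXiv version.

- Reachable Deadlock is NP-complete for capacities at most 3 and lengths at most 4 (Theorem 6.1). The loads in the reduction are unbounded.
- It is polynomial if all lengths are at most 2 (Theorem 7.3), and if all capacities are 1 (Theorem 8.3).
- State-to-State Reachability is NP-complete (Theorem 5.1). The reduction uses capacity 3 and length 3.

For Reachable Deadlock, these results leave open both capacity 2 and length 3. The literature on jobs with prescribed routes, reviewed in [7], concerns a different model.

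### New results

Fix $k\in\{1,2,\dots,\infty\}$ and a function $D:\{1,2,\dots\}\to\{0,1,\dots,\infty\}$. Let $\mathcal S(k,D)$ be the class of systems in which

$$|M(J)|\le k\ \text{ for every job } J,\qquad d(v)\le D(\operatorname{cap}(v))\ \text{ for every machine } v.$$

Machines of load 0 play no role, so setting $D(c)=0$ forbids capacity $c$.

**Theorem 1.** Reachable Deadlock, restricted to $\mathcal S(k,D)$, is NP-complete if one of the following holds:

- **(H1)** $k\ge3$, $D(1)\ge3$, and $D(c)\ge c+1$ for some $c\ge2$;
- **(H2)** $k\ge3$, and $D(c)\ge2c+1$ for some $c\ge2$;
- **(H3)** $k\ge4$, and $D(c)\ge2c$ for some $c\ge2$.

In every other case it is solvable in polynomial time.

**Theorem 2.** State-to-State Reachability, restricted to $\mathcal S(k,D)$, is NP-complete if one of the following holds:

- **(S1)** $k\ge3$, and $D(a)\ge a+2$ for some $a\ge1$;
- **(S2)** $k\ge2$, $D(a)\ge a+2$ for some $a\ge1$, and $D(c)\ge c+1$ for some $c\ge2$.

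In every other case it is solvable in polynomial time.

In particular, consider plain upper bounds on the triple (capacity, length, load). The theorems give the minimal hard triples below. Every triple that is not coordinatewise at least one of them is polynomial.

| Problem | Reduction in [3] | Minimal hard triples |
|---|---|---|
| Reachable Deadlock | capacity 3, length 4 | $(2,3,3)$ |
| State-to-State Reachability | capacity 3, length 3 | $(1,3,3)$ and $(2,2,3)$ |

If all machines have the same capacity $c\ge2$, Reachable Deadlock becomes hard exactly at load $2c+1$ when $k=3$, and exactly at load $2c$ when $k\ge4$.

We also obtain matching exponential upper and lower bounds. Here ETH and SETH denote the Exponential Time Hypothesis and its strong version.

**Theorem 3.** Reachable Deadlock can be solved in time $2^m\cdot\mathrm{poly}$. Under ETH, none of the hard cases of Theorem 1 can be solved in time $2^{o(m+n)}$. Under SETH, the unrestricted problem cannot be solved in time $(2-\varepsilon)^m\cdot\mathrm{poly}$ for any $\varepsilon>0$.

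Sections 2–4 prove Theorems 1 and 3. Sections 5 and 6 prove Theorem 2.

## 2. A counting criterion for deadlock

For $B\subseteq V$, put

$$E(B)=\{J:|M(J)\cap B|\ge2\},\qquad e(B)=|E(B)|,\qquad \operatorname{cap}(B)=\sum_{v\in B}\operatorname{cap}(v).$$

Call $B$ **critical** if $B\ne\emptyset$ and $e(B)\ge\operatorname{cap}(B)$.

The next lemma extends to arbitrary lengths the use of Hall's theorem in [3, Lemma 7.2]. Its final schedule is that of [3, Lemma 4.4].

**Lemma 4.** A system can reach a deadlock if and only if it has a critical set.

*Proof.* Consider a deadlock, and let $B$ be the set of full machines. Every job that is not at out satisfies $\emptyset\ne R(J)\subseteq B$, so $B\ne\emptyset$. Each of the $\operatorname{cap}(B)$ jobs sitting on $B$ needs a further machine of $B$. Hence $B$ is critical.

Conversely, let $B$ be an inclusion-minimal critical set. For $X\subseteq B$, let $N(X)$ be the set of jobs in $E(B)$ that need a machine of $X$. If $\emptyset\ne X\subsetneq B$, then $B\setminus X$ is not critical, and so

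$$|N(X)|\ge e(B)-e(B\setminus X)>\operatorname{cap}(B)-\operatorname{cap}(B\setminus X)=\operatorname{cap}(X).$$

Also $|N(B)|=e(B)\ge\operatorname{cap}(B)$. Apply Hall's theorem with $\operatorname{cap}(v)$ copies of each $v\in B$. It assigns to each $v\in B$ exactly $\operatorname{cap}(v)$ jobs of $E(B)$ that need $v$, with no job assigned twice.

First send the unassigned jobs through the system one at a time. Then take the assigned jobs one at a time. Each visits $M(J)\setminus B$ and then moves to its assigned machine. At the end, all machines of $B$ are full and every remaining job has $\emptyset\ne R(J)\subseteq B$. This is a deadlock. ∎

## 3. Hardness of Reachable Deadlock

We construct systems in which $e(B)\le\operatorname{cap}(B)$ for every $B$, with equality exactly when every job satisfies a local Boolean constraint.

### 3.1 Jobs as constraints

Each job will have an ordered list $(v_1,\dots,v_\ell)$ of distinct machines and one of five types. The type gives a weight $\omega_j$ to the machine $v_j$.

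| Type | Weights | Relation on $z\in\{0,1\}^\ell$ |
|---|---|---|
| EQ | $(1,1)$ | $z_1=z_2$ |
| IMP | $(0,2)$ | $z_2\le z_1$ |
| XOR | $(1,1,1)$ | $z_1+z_2+z_3\in\{0,2\}$ |
| EX$_3$ | $(0,2,2)$ | $z_2+z_3\le z_1$ |
| EX$_4$ | $(1,1,1,1)$ | $z_1+z_2+z_3+z_4\in\{0,2\}$ |

Inspection of each row shows that

$$2\cdot\mathbf 1\Big[\sum_j z_j\ge2\Big]\le\sum_j\omega_jz_j, \tag{1}$$

with equality exactly when $z$ satisfies the listed relation. A job is **tight** for $B$ if the vector $z_j=\mathbf 1[v_j\in B]$ satisfies its relation.

**Lemma 5.** Suppose every machine $v$ receives total weight $2\operatorname{cap}(v)$ from the jobs. Then a nonempty set $B$ is critical if and only if all jobs are tight for $B$.

*Proof.* Summing (1) over all jobs gives $2e(B)\le2\operatorname{cap}(B)$. Equality holds exactly when all jobs are tight. ∎

**Lemma 6.** Let $\kappa\in\{3,4\}$. From a 3-CNF formula $\varphi$ one can construct in polynomial time a list $\Phi$ of XOR and EX$_\kappa$ constraints on Boolean variables, such that $\Phi$ has a nonzero solution if and only if $\varphi$ is satisfiable. The number of constraints is linear in the number of variables and clauses of $\varphi$. A variable may occur twice in one constraint.

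*Proof.* Introduce a variable $r$, and define

$$\mathrm{Excl}(x,y)=\begin{cases}\mathrm{EX}_3(r,x,y)&\text{if }\kappa=3,\\ \mathrm{EX}_4(x,x,y,y)&\text{if }\kappa=4.\end{cases}$$

In both cases, this constraint fails if $x=y=1$, and it holds if $r=1$ and $x+y\le1$.

The *base variables* are the variables of $\varphi$, together with four new variables $p_1,p_2,p_3,w$ for each clause. For each base variable $u$, add a variable $\bar u$ and the constraints

$$\mathrm{XOR}(u,\bar u,r),\qquad\mathrm{Excl}(u,\bar u).$$

For a variable $x$ of $\varphi$, put $\nu(x)=\bar x$ and $\nu(\neg x)=x$. For each clause $\ell_1\vee\ell_2\vee\ell_3$, add

$$\mathrm{XOR}(p_1,p_2,w),\qquad\mathrm{XOR}(w,p_3,r),\qquad\mathrm{Excl}(p_i,\nu(\ell_i))\quad(i=1,2,3).$$

In a solution with $r=0$, every base variable has $u=\bar u$, and hence $u=\bar u=0$. A nonzero solution therefore has $r=1$ and $\bar u=1-u$. For each clause, $p_1+p_2+p_3$ is then odd, so some $p_i=1$. This forces $\nu(\ell_i)=0$, so $\ell_i$ is true.

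Conversely, take a satisfying assignment of $\varphi$. In each clause set $p_i=1$ for exactly one true literal $\ell_i$, set the other two $p$'s to 0, and set $w=p_1+p_2$. With $r=1$ and $\bar u=1-u$, all constraints hold. ∎

### 3.2 Variable gadgets

Replacing a variable by a cycle of copies is a standard way to bound occurrences; see Tovey [8]. Here the copies must also receive exactly the weights required by Lemma 5.

Suppose a variable $x$ has $q\ge1$ occurrences in $\Phi$, in coordinates of weights $\omega_1,\dots,\omega_q\in\{0,1,2\}$. A **gadget** for $x$ consists of a set $V_x$ of machines, some *internal* EQ and IMP jobs on $V_x$, and $2q$ distinct *ports* $a_1,b_1,\dots,a_q,b_q\in V_x$. Each of $a_i,b_i$ will later belong to one *external* job, with weight $\omega_i$. All loads and weights below include this external job. We require two properties.

- **(G1)** Every $v\in V_x$ has total weight $2\operatorname{cap}(v)$.
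- **(G2)** All internal jobs are tight for $B$ if and only if $B\cap V_x\in\{\emptyset,V_x\}$.

The "if" part of (G2) is automatic, because EQ and IMP hold on constant vectors.

**Lemma 7 (uniform gadget).** For each $c\ge2$ there is a gadget with $O(cq)$ machines and jobs in which every machine has capacity $c$ and load at most $2c+1$. If all $\omega_i=1$, all loads equal $2c$.

*Proof.* The machines are the $2q$ ports. For each $i$, add one job EQ$(b_i,a_{i+1})$, with indices modulo $q$, and $2c-1-\omega_i\ge1$ jobs EQ$(a_i,b_i)$.

Each of $a_i,b_i$ has weight $1+(2c-1-\omega_i)+\omega_i=2c$ and load $2c+1-\omega_i$. The EQ jobs form a connected graph on $V_x$, which gives (G2). ∎

**Lemma 8 (mixed gadget).** For each $c\ge2$ there is a gadget with $O(cq)$ machines and jobs in which every machine either has capacity 1 and load at most 3, or has capacity $c$ and load $c+1$.

*Proof.* Call machines of capacity 1 *small* and machines of capacity $c$ *big*.

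*Step 1.* Arrange $2q$ big and $3cq$ small machines in a ring, with an EQ job between each two consecutive machines. Below, a ring machine is *fresh* if it has not been picked before.

*Step 2.* For each $i$, choose the ports as follows.

- If $\omega_i=0$, pick two fresh small ring machines as $a_i,b_i$.
- If $\omega_i=2$, pick two fresh big ring machines as $a_i,b_i$.
- If $\omega_i=1$, create a small machine $a_i$ and a big machine $b_i$ outside the ring. Pick a fresh big ring machine $g_i$. Add the jobs EQ$(a_i,b_i)$ and IMP$(a_i,g_i)$.

Now every machine has weight 1 in exactly two jobs. A small machine lies in at most one further job, with weight 0. A big machine lies in at most one further job, with weight 2.

*Step 3.* While some big machine $g$ has total weight less than $2c$, pick a fresh small ring machine $h$ and add the job IMP$(h,g)$.

We pick at most $2q$ big ring machines. There are at most $3q$ big machines in all, so we pick at most $2q+3q(c-1)\le3cq$ small ring machines. Thus fresh machines are always available.

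At the end, each small machine has weight 2 and load at most 3. Each big machine has weight 1 in two jobs and weight 2 in $c-1$ jobs, so it has weight $2c$ and load $c+1$. This gives (G1).

For (G2), suppose all internal jobs are tight, and write $z(v)=\mathbf 1[v\in B]$. All ring machines have a common value $z_0$. Consider a pair $a_i,b_i$ outside the ring. After Step 2, $b_i$ had weight $2<2c$, so Step 3 added a job IMP$(h,b_i)$ with $h$ on the ring. Therefore

$$z_0=z(g_i)\le z(a_i)=z(b_i)\le z(h)=z_0.$$

So $z$ is constant on $V_x$. ∎

### 3.3 The reduction

Given $\varphi$, form $\Phi$ by Lemma 6, and take disjoint gadgets for its variables. For each constraint of $\Phi$, create two external jobs of the same type. One uses the $a$-ports of the occurrences in that constraint, and the other uses their $b$-ports. Distinct occurrences have distinct ports, so the machines of each job are distinct.

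By (G1), Lemma 5 applies. By (G2), the critical sets are exactly the sets

$$\bigcup_{x:\ z(x)=1}V_x,$$

where $z$ is a nonzero solution of $\Phi$. By Lemmas 4 and 6, the system can reach a deadlock if and only if $\varphi$ is satisfiable.

The following choices put the system in $\mathcal S(k,D)$.

- For (H1), use $\kappa=3$ and mixed gadgets.
- For (H2), use $\kappa=3$ and uniform gadgets.
- For (H3), use $\kappa=4$ and uniform gadgets. All weights are then 1, so all loads equal $2c$.

Since $c$ is fixed, $m+n$ is linear in the number of variables and clauses of $\varphi$. This proves the hardness part of Theorem 1.

## 4. Algorithms for Reachable Deadlock

**Lemma 9.** Every machine $v$ of an inclusion-minimal critical set $B$ has $d(v)>\operatorname{cap}(v)$.

*Proof.* No singleton is critical, so $B\setminus\{v\}\ne\emptyset$. If $d(v)\le\operatorname{cap}(v)$, then $e(B\setminus\{v\})\ge e(B)-d(v)\ge\operatorname{cap}(B\setminus\{v\})$. This contradicts minimality. ∎

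The next lemma restates the unit-capacity result of [3].

**Lemma 10.** One can decide in polynomial time whether there is a critical set consisting only of machines of capacity 1.

*Proof.* Consider the bipartite incidence graph between these machines and the jobs. The machines on any cycle form a critical set. Conversely, if $B$ is such a critical set, the subgraph on $B\cup E(B)$ has at least $2e(B)\ge|B|+e(B)$ edges, and so contains a cycle. It therefore suffices to test for a cycle. ∎

**Lemma 11.** Suppose $d(v)\le2\operatorname{cap}(v)$ for all $v$. Then a nonempty set $B$ is critical if and only if

1. $d(v)=2\operatorname{cap}(v)$ for all $v\in B$, and
2. $|M(J)\cap B|\in\{0,2\}$ for all jobs $J$.

If, in addition, all lengths are at most 3, then Reachable Deadlock is solvable in polynomial time.

*Proof.* We have

$$2e(B)\le\sum_J|M(J)\cap B|=\sum_{v\in B}d(v)\le2\operatorname{cap}(B).$$

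The two conditions say exactly that both inequalities are equalities.

For lengths at most 3, condition 2 says that $|M(J)\cap B|$ is even. The critical sets are then the supports of the nonzero solutions over $\mathbb F_2$ of

$$\sum_{v\in M(J)}z_v=0\ \text{ for all } J,\qquad z_v=0\ \text{ whenever } d(v)<2\operatorname{cap}(v).$$

Gaussian elimination decides whether a nonzero solution exists. ∎

**Completion of the proof of Theorem 1.** Suppose that none of (H1)–(H3) holds. If $k\le2$, apply [3, Theorem 7.3], quoted in the introduction. So let $k\ge3$. Since (H2) fails, $D(c)\le2c$ for all $c\ge2$. There are three cases.

- *$D(1)\ge3$.* Since (H1) fails, $D(c)\le c$ for all $c\ge2$. By Lemma 9, minimal critical sets contain only machines of capacity 1. Apply Lemma 10.
- *$D(1)\le2$ and $k=3$.* Apply Lemma 11.
- *$D(1)\le2$ and $k\ge4$.* Since (H3) fails, $D(c)<2c$ for all $c\ge2$. By condition 1 of Lemma 11, critical sets contain only machines of capacity 1. Apply Lemma 10. ∎

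**Proof of Theorem 3.** By Lemma 4, it suffices to test all $2^m$ sets of machines.

Under ETH, 3-SAT has no algorithm subexponential in the number of variables plus clauses [4]. The reduction in Section 3.3 is linear, which gives the second statement.

Under SETH, Hitting Set on a universe $U$ cannot be solved in time $(2-\varepsilon)^{|U|}\cdot\mathrm{poly}$ for any $\varepsilon>0$ [1, Theorem 1.1]. Take an instance with sets $S_1,\dots,S_N\subseteq U$, where $N\ge1$, and budget $0\le h\le|U|$. Put $L=h+1$.

The machines are the elements $x\in U$, each of capacity $NL+1$, and a machine $r$ of capacity $NL-h\ge1$. Create $L$ jobs on each set $S_i\cup\{r\}$, and $NL$ jobs on each pair $\{x,r\}$.

A nonempty set $B\subseteq U$ has $e(B)\le NL<\operatorname{cap}(B)$, so it is not critical. If $B=X\cup\{r\}$, where $X\subseteq U$ misses exactly $\mu$ of the sets $S_i$, then

$$e(B)-\operatorname{cap}(B)=h-|X|-L\mu.$$

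This is nonnegative exactly when $\mu=0$ and $|X|\le h$. So a deadlock is reachable exactly when a hitting set of size at most $h$ exists. Since $m=|U|+1$, the third statement follows. ∎

## 5. Hardness of State-to-State Reachability

We reduce from Betweenness, which is NP-complete [6]. Its input is a finite set $X$ and a list of triples $(x,y,z)$ of distinct elements. The question is whether some linear order of $X$ puts $y$ between $x$ and $z$ for every triple. We may assume that each $x$ lies in $q_x\ge1$ triples.

We describe a job by its journey from state $s$ to state $t$. Braces enclose machines that may be visited in any order. The set $M(J)$ consists of the machines listed. In $s$ the job is at the first position listed, and all its other machines remain to be visited. In $t$ it is at the last position listed, with $R(J)=\emptyset$.

**Element chains.** For each $x\in X$, create machines $C_x^1,\dots,C_x^{2q_x}$ of capacity 1, and jobs

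$$P_x^i:\ C_x^{i+1}\to C_x^i\qquad(1\le i<2q_x).$$

Label the first $q_x$ machines $C^-_{x,T}$, and the last $q_x$ machines $C^+_{x,T}$, where $T$ runs over the triples containing $x$.

**Triples.** For each $T=(x,y,z)$, create machines $U_x,U_z,W_x,W_z$, private to $T$. There are two versions of the construction.

- In the *split* version these are four machines of capacity 1.
- In the *merged* version, $U_x=U_z$ is one machine of capacity 2, and $W_x=W_z$ is another.

Add the following six jobs, where $u$ ranges over $\{x,z\}$:

$$\begin{aligned}
F_u&:\ U_u\to C^+_{u,T}\to\mathrm{out},&\qquad G&:\ \mathrm{in}\to\{U_x,U_z,C^-_{y,T}\}\to\mathrm{out},\\
F'_u&:\ \mathrm{in}\to C^-_{u,T}\to W_u,&\qquad G'&:\ \mathrm{in}\to\{W_x,W_z,C^+_{y,T}\}\to\mathrm{out}.
\end{aligned}$$

Both $s$ and $t$ respect the capacities. Each chain machine is needed by at most two $P$-jobs and by exactly one other job, its *visitor*. All loads are at most 3. The split version has capacities 1 and lengths at most 3. The merged version has capacities at most 2 and lengths 2.

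**Lemma 12.** In either version, $t$ is reachable from $s$ if and only if the Betweenness instance has a solution.

*Proof.* Suppose $t$ is reachable, and number the moves consecutively. Job $P_x^i$ must move before $P_x^{i+1}$. Let $\tau(x)$ be the time at which $P_x^{q_x}$ moves. These times are distinct.

For $i\le q_x$, machine $C_x^i$ is permanently occupied once $P_x^i$ has moved. For $i>q_x$, it is occupied until $P_x^{i-1}$ moves. Hence the visit to $C^-_{x,T}$ ends before $\tau(x)$, and the visit to $C^+_{x,T}$ begins after $\tau(x)$.

Fix $T=(x,y,z)$. Job $G$ makes a move between $C^-_{y,T}$ and a $U$-machine, in one direction or the other. So it enters a $U$-machine before $\tau(y)$. The $U$-machines are full in $s$, so some $F_u$ must have entered $C^+_{u,T}$ earlier still. Hence

$$\min\{\tau(x),\tau(z)\}<\tau(y).$$

Likewise, $G'$ makes a move between $C^+_{y,T}$ and a $W$-machine, so it leaves a $W$-machine after $\tau(y)$. That machine is full of $F'$-jobs in $t$, so some $F'_u$ enters it later still, coming from $C^-_{u,T}$. Hence

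$$\tau(y)<\max\{\tau(x),\tau(z)\}.$$

Thus ordering $X$ by $\tau$ gives a solution.

Conversely, fix a solution order. The construction is symmetric in the outer elements of a triple, so name them such that $x<y<z$. First let each $G'$ visit its $W$-machines, ending on $W_z$.

Then perform one round for each element $u\in X$, in increasing order. In this round, $P_u^1,P_u^2,\dots$ move in turn, so the machines $C_u^1,C_u^2,\dots$ are empty in turn. Whenever one of them is empty, let its visitor enter it and immediately move on. This is possible for each kind of visitor:

- $F_u$ comes from $U_u$ and goes to out.
- $G'$ comes from $W_z$ and goes to out.
- $G$ comes from in and goes to $U_x$. There is room, because $F_x$ left in an earlier round.
- $F'_x$ comes from in and goes to $W_x$. In the split version this machine is empty. In the merged version it has capacity 2 and holds only $G'$.
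- $F'_z$ comes from in and goes to $W_z$. There is room, because $G'$ left in the round of $y$.

After all rounds, each $G$ visits $U_z$ if it has not yet done so, and goes to out. The resulting state is $t$. ∎

We can raise the capacity of a machine by $j$ without changing the answer, by adding $j$ jobs of length 1 that sit on it in both $s$ and $t$. This also raises its load by $j$. So the machines of capacity 1 can be given any capacity $a\ge1$, with load at most $a+2$. Those of capacity 2 can be given any capacity $c\ge2$, with load $c+1$.

The split version now proves hardness under (S1), and the merged version proves it under (S2).

## 6. Algorithms for State-to-State Reachability

If neither (S1) nor (S2) holds, then one of the following is true:

- **(a)** $k=1$;
- **(b)** $k=2$, and $D(c)\le c$ for all $c\ge2$;
- **(c)** $D(c)\le c+1$ for all $c\ge1$.

We give a polynomial algorithm for each case.

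### 6.1 Preprocessing

A job never returns to a position it has left. So a job with the same position in $s$ and $t$ cannot move. If its remaining sets $R^s(J)$ and $R^t(J)$ differ, answer no. Otherwise delete it, and reduce the capacity of the machine it occupies, if any, by one. Call the resulting capacities *residual*.

Every other job has an *origin* $a_J$ in $s$ and a *destination* $b_J\ne a_J$ in $t$. Answer no unless $b_J\in R^s(J)\cup\{\mathrm{out}\}$ and $R^t(J)\subseteq R^s(J)$. The *intermediate* machines of $J$ are

$$I_J=R^s(J)\setminus\big(R^t(J)\cup\{b_J\}\big).$$

A *route* for $J$ starts at $a_J$, visits $I_J$ in some order, and ends at $b_J$. The task is to choose routes and interleave their steps without exceeding any residual capacity.

A *user* of a machine is a job whose route contains it. A machine is **contested** if it has more users than its residual capacity. Other machines impose no restriction. If a contested machine has residual capacity 0, answer no.

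For each machine $v$, the number of users minus the residual capacity is at most $d(v)-\operatorname{cap}(v)$.

### 6.2 Cases (a) and (b)

In case (a), the answer is now yes. Run the jobs one at a time: first those that start on a machine, then those that go from in to out, and last those that end on a machine.

In case (b), every contested machine has residual capacity 1. Form a digraph on the jobs. For $J\ne K$, draw an arc $J\to K$ if they both use a contested machine that is the origin of $J$ or the destination of $K$. We claim that $t$ is reachable exactly when this digraph is acyclic.

If it is acyclic, run the jobs one at a time in topological order. When a job enters a contested machine, any job starting there has left, and no other job ending there has arrived. So the move is legal.

Conversely, take a legal sequence of $N$ moves, at times $1,\dots,N$. Represent each stay on a machine by a closed time interval, with initial stays beginning at 0 and final stays ending at $N+1$. On a contested machine, these intervals are pairwise disjoint.

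A route contains at most two machines, and if there are two they are consecutive. So for each job $J$ there is a time $\theta_J$ lying in all its stays. An arc $J\to K$ means that on some machine the stay of $J$ precedes that of $K$, and so $\theta_J<\theta_K$. Hence the digraph is acyclic.

### 6.3 Case (c): removing the choice of routes

Here lengths are unrestricted. Each contested machine has exactly one more user than its residual capacity, and thus has at least two users. Its capacity is respected exactly when its users are never all present together. This happens exactly when some user leaves it before another user enters it.

An **admissible pair** at a contested machine $v$ is an ordered pair $(J,K)$ of distinct users with $b_J\ne v$ and $a_K\ne v$. A **selection** chooses an admissible pair at every contested machine. We call its entries the *leader* and the *follower* at that machine.

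Thus $t$ is reachable exactly when there are a selection, routes and an interleaving such that

$$\text{at every contested machine, the leader leaves before the follower enters.} \tag{2}$$

Define the **links** of a job $J$ to be the following ordered pairs, keeping only those in which both entries are contested machines.

| $I_J$ | Pairs |
|---|---|
| $\emptyset$ | $(a_J,b_J)$ |
| $\{x\}$ | $(a_J,x)$ and $(x,b_J)$ |
| $\{x,y\}$ | $(x,y)$ and $(y,x)$ |
| three or more machines | none |

A job has at most one link with a given tail, and at most one with a given head. Under a selection, a link $(u,v)$ of $J$ is **active** if $J$ is the leader at $u$ and the follower at $v$. So every machine has at most one outgoing and at most one incoming active link.

The proofs below use local switches, in the spirit of arguments on Euler tours with forbidden transitions [5].

**Lemma 13.** State $t$ is reachable if and only if some selection has no directed cycle of active links.

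*Proof.* Suppose (2) holds, and let $\lambda(v)$ be the time at which the leader leaves $v$. Let $(u,v)$ be an active link of $J$. By the table, $J$ either steps directly from $u$ to $v$, or visits $v$ before $u$. In both cases

$$\lambda(v)<(\text{time }J\text{ enters }v)\le(\text{time }J\text{ leaves }u)=\lambda(u).$$

So the active links contain no cycle.

Conversely, fix a selection with no cycle of active links. Call a position *early* for $J$ if $J$ is its leader, *late* if $J$ is its follower, and *neutral* otherwise. An origin is never late, and a destination is never early.

Consider only routes that visit the early intermediates first, then the neutral ones, and then the late ones. On such a route, all early positions precede all late positions. Call a step directly from an early position to a late position a *crossing*. Each job has at most one crossing. Each machine is the tail of at most one crossing and the head of at most one.

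Choose such routes so that the crossings form as few directed cycles as possible. We claim that they form none.

Suppose $Z$ is a cycle of crossings. A crossing of $J$ that is a link of $J$ is active. So $Z$ contains a crossing $(u,v)$, of some job $J$, that is not a link of $J$. This implies $|I_J|\ge2$. Job $J$ has no neutral intermediate, since one would separate its early positions from its late positions. Nor can $I_J$ consist of one early and one late machine, since the crossing would then be a link. Hence $J$ has two early intermediates or two late intermediates.

In the first case, $u$ is the last early intermediate. Exchange it on the route with another early intermediate $u'$. This replaces the crossing $(u,v)$ by $(u',v)$ and destroys $Z$. Any new cycle would contain $(u',v)$. But following crossings from $v$ leads along $Z$ to $u$, which now has no outgoing crossing. So the number of cycles has decreased, a contradiction.

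In the second case, exchange $v$ with another late intermediate, and apply the same argument following crossings backwards from $u$. This proves the claim.

Now interleave the routes in three phases.

1. Each job performs all its steps before its first step into a late machine. A job with no late machine performs all its steps.
2. Perform the crossings, ordered so that the crossing leaving a machine precedes the crossing entering it. Such an order exists by the claim.
3. Each job performs its remaining steps.

At each contested machine, the leader leaves in phase 1 or 2, and the follower enters in phase 2 or 3. If both steps are in phase 2, they are in the correct order. So (2) holds. ∎

### 6.4 Case (c): finding a selection

Call a contested machine *narrow* if it has two users, and *wide* if it has more.

**Lemma 14.** Every narrow machine has one or two admissible pairs. Any choice of pairs at the narrow machines extends to a selection in which no cycle of active links contains a wide machine.

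*Proof.* For a contested machine $v$, let $A$ be the set of users whose destination is not $v$, and let $A'$ be the set of users whose origin is not $v$. Both sets are nonempty, because $s$ and $t$ respect the capacities. Their union contains all users, because $a_J\ne b_J$. The admissible pairs are the pairs in $A\times A'$ with distinct entries. This gives the first statement.

If $v$ is wide, it has two admissible pairs that agree in one entry. To see this, assume by symmetry that $|A'|\ge2$. If there is a job in $A\setminus A'$, pair it with two members of $A'$. Otherwise $A'$ contains all users, and any job of $A$ can be paired with two other users.

Now extend the given choice arbitrarily to a selection, and treat the wide machines one at a time. Suppose $v$ has admissible pairs $(J,K)$ and $(J,K')$, with $K\ne K'$. Keep all choices at other machines fixed.

Suppose choosing $(J,K)$ puts $v$ on a cycle of active links. The last link $(u,v)$ of that cycle belongs to $K$, which is the leader at $u$. Under the choice $(J,K')$, the active links from $v$ still lead along the same path to $u$. The only link of $K$ with tail $u$ is now inactive, so the path stops there. Hence one of the two choices leaves $v$ on no cycle. If the two pairs share their follower instead, the same argument applies with links followed backwards.

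Make such a choice at $v$. Cycles avoiding $v$ are unaffected, so no new cycle appears. After all wide machines have been treated, none lies on a cycle. ∎

By Lemmas 13 and 14, it remains to decide whether pairs can be chosen at the narrow machines so that there is no cycle of active links among those machines.

Form a digraph $\Gamma$ whose nodes are the pairs $(v,p)$, where $v$ is narrow and $p$ is admissible at $v$. Draw an arc $(u,p)\to(v,p')$ if $(u,v)$ is a link of a job that is the leader in $p$ and the follower in $p'$. We must keep one node for each narrow machine without keeping all nodes of any directed cycle of $\Gamma$.

At a narrow machine, either entry of a pair determines the pair. So all indegrees and outdegrees in $\Gamma$ are at most 1. Its directed cycles are therefore node-disjoint, and can be listed in linear time.

A machine with one admissible pair discards no node. A machine with two admissible pairs discards one node, and so destroys at most one cycle. Join each cycle to every machine that has two admissible pairs and a node on that cycle. The required choice exists exactly when this bipartite graph has a matching covering all the cycles. This can be tested in polynomial time [2].

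This settles case (c) and completes the proof of Theorem 2. ∎
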